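\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,natbib}

\newcommand{\uu}{\underline{u}}
\newcommand{\vv}{\underline{v}}
\newcommand{\rgrt}{\mathrm{RGRT}}
\newcommand{\wcr}{\mathrm{WCR}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}{Proposition}[section]

\title{A Short Proof for Regret-Minimizing Project Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal picks at most one project from a list submitted by an agent, who may leave available projects off the list. Guo and Shmaya (2023) find the least worst-case regret that the principal can guarantee, and a mechanism that attains it. Their mechanism is admissible when all projects have positive value to the principal, and the agent weakly prefers it to every admissible optimal mechanism. We give a short, self-contained proof of this theorem. The lower bound on regret, the admissibility, and the agent's preference all follow from one lemma, which we prove by averaging a linear inequality. The proof uses no auxiliary optimization problem.
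\end{abstract}

\section{Introduction}

Those who approve projects often rely on others to find them. A board can evaluate an investment that a manager brings forward, but it cannot tell which investments he has kept to himself. If it readily approves the projects he likes, he has little reason to mention the ones it likes. If it often turns them down, it loses value whenever he has nothing better.

\citet{GS} resolve this trade-off for a principal who minimizes her worst-case regret. Their main theorem concerns an agent who may propose any number of projects. The optimal mechanism fixes an approval probability for each project proposed alone. After a longer proposal, it gives the agent exactly what his best one-project proposal from that list would have earned, and does so in the way that is best for the principal. The theorem gives the optimal regret, shows that this mechanism attains it and is admissible, and shows that no admissible optimal mechanism gives any type of the agent more.

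\paragraph{Main results.}
We give a simpler proof of the entire theorem, which is restated as Theorem~\ref{th:main}. The main difficulty is to compare the mechanism with all of its rivals, at types with arbitrarily many projects. The original proof does this through the largest payoff that a mechanism can afford to give each type, defined as the value of a linear program. It solves this program for singletons, compares its value with the promised payoff, and shows by way of three further programs that two constrained problems have the same solutions. The argument takes six claims, a lemma, and six displayed linear programs.

Our proof never determines that largest payoff. It rests on the following fact (Lemma~\ref{le:key}). Take any mechanism whose regret is at most $r$, and any type of the agent. Then
\[
\min\{\text{agent's payoff under the mechanism},\ \text{his payoff from the principal's favorite}\}
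\]
is at most an explicit promise, which for the optimal $r$ is what the optimal mechanism pays him. The proof consists of drawing one line in the payoff plane and taking an expectation.

For a type with one project, this fact is the lower bound on regret. For a general type, it says that a rival which pays the agent more than the promise also pays him more than the principal's favorite project does. Moving probability to that project then removes the excess and benefits the principal. Admissibility and the agent's preference each follow in a few lines. The whole argument is in section~\ref{se:proofs}.

\paragraph{Related literature.}
The model, the mechanism, and the theorem are due to \citet{GS}, and theirs is the only earlier proof that we know of.\footnote{We use the numbering of arXiv:2309.00214, where the result is Theorem 4.2. Their Theorem 4.1, on an agent restricted to one project, has a short direct proof, and we do not revisit it.} We assume none of their intermediate results, but we keep four of their ideas. These are to test a mechanism by adding the project that is best for the principal and worst for the agent; to bound regret using two particular lotteries (their Claim 7.9); to begin the proof of admissibility with singleton types; and to splice two mechanisms in part (iii). Our contribution is Lemma~\ref{le:key} and its use in Claim~\ref{cl:compare}. Together these replace their Claims 7.4, 7.5 and 7.7, their Lemma 7.10, and their separate argument for the lower bound. The two alternatives in our lemma correspond to the two cases of theirs, and our line can be read as a dual solution of the program in their second case.

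Bayesian project choice is studied by \citet{AV} and \citet{NW}. \citet{GL} study a Bayesian principal whose agent can conceal feasible options, and describe mechanisms by a promised payoff that is monotone in the disclosed set. \citet{CS} use promised payoffs and concave payoff frontiers to study undominated mechanisms for disclosing a new technology. We take the same view of a mechanism, and the idea that a promise beyond the principal's preferred point is wasteful is familiar from that work.

\section{Model and mechanism}

Fix $\uu,\vv\in[0,1]$ and let $D=[\uu,1]\times[\vv,1]$. A \emph{project} is a point $a=(u,v)\in D$. It pays $u(a)=u$ to the agent and $v(a)=v$ to the principal. Choosing nothing pays $(0,0)$. The agent alone knows his \emph{type}, the finite set $A\subseteq D$ of available projects, and he may propose any $P\subseteq A$.

A \emph{lottery over $P$} is a probability distribution over the projects in $P$ and the option of choosing nothing. A \emph{mechanism} $\rho$ specifies a lottery $\rho(\cdot|P)$ over each finite $P\subseteq D$. The expected payoffs of the agent and the principal are
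\[
U(\rho,P)=\sum_{a\in P}\rho(a|P)u(a),\qquad V(\rho,P)=\sum_{a\in P}\rho(a|P)v(a).
\]
A \emph{choice function} $f$ specifies a lottery $f(\cdot|A)$ over each type $A$, so formally it is the same kind of object as a mechanism. We say that $\rho$ \emph{implements} $f$ if each $f(\cdot|A)$ is a mixture of lotteries $\rho(\cdot|P)$ for proposals $P\subseteq A$ that maximize $U(\rho,P)$.

\subsection{Revelation principle}

Call $\rho$ \emph{incentive-compatible (IC)} if $U(\rho,P)\leqslant U(\rho,A)$ whenever $P\subseteq A$. The next observation is standard for verifiable information \citep{GrL,BW} and is essentially Proposition 2.1 of \citet{GS}.

\begin{proposition}
A choice function is implementable if and only if it is an IC mechanism.
\end{proposition}
\begin{proof}
If $\rho$ implements $f$, then $U(f,A)=\max_{P\subseteq A}U(\rho,P)$, which is monotone in $A$. Conversely, an IC mechanism implements itself through the proposals $P=A$.
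\end{proof}

We therefore work with IC mechanisms. The empty type has zero payoff and zero regret under all of them, so from now on types are nonempty.

\section{The principal's problem}

A \emph{principal's favorite} in $A$ is a project that maximizes $v$ over $A$. The \emph{regret} of an IC mechanism at $A$, and its \emph{worst-case regret}, are
\[
\rgrt(\rho,A)=\max_{a\in A}v(a)-V(\rho,A),\qquad \wcr(\rho)=\sup_A\rgrt(\rho,A).
\]
The principal seeks an IC mechanism with the least $\wcr$. One IC mechanism \emph{dominates} another if its regret is weakly lower at every type and strictly lower at some type. An IC mechanism is \emph{admissible} if no IC mechanism dominates it.

\section{Optimal mechanism}

\subsection{Preliminary intuition}

Let $\uu=\vv=0$, and suppose the principal wants regret at most $1/4$. How much can she give an agent who has the projects $(1,0.5)$ and $(0.9,0.1)$? Whatever she gives him, she must give at least as much to an agent who also has $(0,1)$, since that agent can hide it. All three projects satisfy
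\[
u\leqslant 2(1-v),
\]
and so does the outcome $(0,0)$. Hence the expected payoffs from any lottery satisfy it too. When $(0,1)$ is available, the expectation of $1-v$ is the regret, so the agent gets at most $1/2$. The slope $2$ is set by the single project $(1,0.5)$, and the presence of $(0.9,0.1)$ makes no difference. This is why the best one-project proposal determines the promise.

Now give the agent a third project, $(0.3,0.9)$, which violates the inequality. The principal can now afford to pay him more than $1/2$, but she has no wish to. Her favorite project pays him only $0.3$. Starting from any lottery that pays him more than $1/2$, she gains by shifting probability to her favorite until he gets exactly $1/2$.

\subsection{Optimal mechanism in the multiproject environment}

Given $\alpha:D\to[0,1]$, the \emph{proposal-wide maximal-payoff (PMP) mechanism} induced by $\alpha$ works as follows.
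\begin{enumerate}[(1)]
\item After a proposal $\{a\}$, it chooses $a$ with probability $\alpha(a)$.
\item After a larger proposal $P$, it uses a lottery that is best for the principal among the lotteries over $P$ that give the agent exactly $\max_{a\in P}\alpha(a)u(a)$.
\end{enumerate}
The lotteries in (2) form a compact set, which is nonempty because it contains the lottery that (1) assigns to a maximizing $a$. Ties may be broken in any way.

\begin{theorem}[Guo and Shmaya]\label{th:main}
For $(u,v)\in D$ and $p\in[0,1]$, define
\begin{align}
\gamma(u,p)&=\min\{q\in[0,1]:\uu+q(u-\uu)\geqslant pu\},\label{eq:gamma}\\
R^m&=\max_{(u,v)\in D}\ \min_{p\in[0,1]}\ \max\{(1-p)v,\ \gamma(u,p)(1-v)\},\label{eq:R}\\
\alpha^m(u,v)&=\max\{p\in[0,1]:\gamma(u,p)(1-v)\leqslant R^m\},\label{eq:alpha}
\end{align}
and let $\rho^m$ be the PMP mechanism induced by $\alpha^m$.
\begin{enumerate}[(i)]
\item Every implementable choice function has $\wcr$ at least $R^m$.
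\item The mechanism $\rho^m$ is IC, and $\wcr(\rho^m)=R^m$. If $\vv>0$, then $\rho^m$ is admissible.
\item Every admissible IC mechanism $\rho$ with $\wcr(\rho)=R^m$ satisfies $U(\rho,A)\leqslant U(\rho^m,A)$ at every type $A$.
\end{enumerate}
\end{theorem}

The function $\gamma(u,p)$ equals $\max\{0,(pu-\uu)/(u-\uu)\}$ if $u>\uu$, and $0$ if $u=\uu$. It is continuous in $p$ and vanishes at $p=0$, so the extrema over $p$ in \eqref{eq:R} and \eqref{eq:alpha} exist. The proof uses the outer maximum in \eqref{eq:R} only as a supremum.

\section{Extensions and discussion}

Nothing in this section is needed for the proof of Theorem~\ref{th:main}.

\subsection{The value of $R^m$}\label{se:value}

For completeness we derive the closed form reported by \citet{GS}. If $\uu=1$, then $\gamma=0$ and $R^m=0$, so let $\uu<1$. Since $\gamma$ is nondecreasing in $u$, we may take $u=1$ in \eqref{eq:R}. For $p\in[\uu,1]$ the two terms are then $(1-p)v$ and $(p-\uu)(1-v)/(1-\uu)$, and a smaller $p$ is no better than $p=\uu$. The first term decreases to zero and the second increases from zero. The minimum is therefore their common value where they meet,
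\[
g(v)=\frac{(1-\uu)v(1-v)}{1-\uu\,v}.
\]
The derivative of $g$ has the sign of $1-2v+\uu\,v^2$, so $g$ rises up to $\hat v=1/(1+\sqrt{1-\uu})$ and falls afterwards. Thus the outer maximum is attained, and $R^m=g(\max\{\vv,\hat v\})$.

\subsection{The assumption $\vv>0$}

This assumption cannot be dropped from part (ii). Let $\vv=0$ and $\uu<1$, so that $0<R^m<1$, and consider $a=(1,0)$ and $a^*=(\uu,1)$. Under $\rho^m$, type $\{a,a^*\}$ gets $\uu+R^m(1-\uu)>\uu$, so $a$ is chosen with positive probability. Change $\rho^m$ at two proposals: reject $\{a\}$, and choose $a^*$ for sure from $\{a,a^*\}$. The agent now gets $0$ from $\{a\}$, and $\uu$ from both $\{a^*\}$ and $\{a,a^*\}$. No payoff of his has risen, so the mechanism is still IC. The principal gains at $\{a,a^*\}$ and loses nowhere. Hence $\rho^m$ is not admissible.

\subsection{Other domains}

The proof does not use the fact that $D$ is a rectangle. It applies unchanged to any $D\subseteq[\uu,1]\times[0,1]$ that contains $(\uu,1)$, with a supremum over $D$ in \eqref{eq:R}. In part (ii), the condition $\vv>0$ becomes the condition that $v>0$ on $D$.

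\section{Conclusion}

The theorem of Guo and Shmaya has a simple explanation. When all of the agent's projects are poor for the principal, a single line shows that she cannot afford to pay him more than his best one-project proposal earns. When some project is good for her, she loses by paying him more. The first observation relies on the domain containing a project that is at once best for the principal and worst for the agent. Domains without such a project are not covered by our argument.

\section{Proofs}\label{se:proofs}

Let $a^*=(\uu,1)$. For $r\geqslant0$, a project $a=(u,v)$, and a type $A$, put
\[
q_r(a)=\max\{q\in[0,1]:q(1-v)\leqslant r\},\quad
w_r(a)=\uu+q_r(a)(u-\uu),\quad
W_r(A)=\max_{a\in A}w_r(a).
\]
Thus $w_r(a)$ is the agent's payoff when $a$ is mixed with $a^*$ and receives as much weight as regret $r$ permits. The set in \eqref{eq:gamma} is the interval $[\gamma(u,p),1]$, so
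\begin{equation}\label{eq:equiv}
\gamma(u,p)(1-v)\leqslant r\iff\gamma(u,p)\leqslant q_r(a)\iff pu\leqslant w_r(a).
\end{equation}

\begin{lemma}\label{le:key}
Let $\rho$ be IC with $\wcr(\rho)\leqslant r$, and let $b$ be a principal's favorite in $A$. Then
\[
\min\{U(\rho,A),\,u(b)\}\leqslant W_r(A).
\]
\end{lemma}
\begin{proof}
If $1-v(b)\leqslant r$, then $u(b)=w_r(b)\leqslant W_r(A)$. Otherwise every $a\in A$ has $1-v(a)>r$, so $q_r(a)=r/(1-v(a))$ and
\[
W_r(A)=\uu+sr,\qquad\text{where}\quad s=\max_{a\in A}\frac{u(a)-\uu}{1-v(a)}\geqslant0.
\]
The inequality $u\leqslant\uu+s(1-v)$ holds at every point of $A$, at $a^*$, and at $(0,0)$. Take its expectation under $\rho(\cdot|A\cup\{a^*\})$. The expectation of $1-v$ is the regret at $A\cup\{a^*\}$, which is at most $r$. Since $\rho$ is IC,
\[
U(\rho,A)\leqslant U(\rho,A\cup\{a^*\})\leqslant\uu+sr=W_r(A).\qedhere
\]
\end{proof}

We omit the subscript $r$ when $r=R^m$. Since $0\leqslant w(a)\leqslant u(a)$, \eqref{eq:alpha} and \eqref{eq:equiv} give $\alpha^m(a)u(a)=w(a)$. Hence $U(\rho^m,A)=W(A)$, and
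\begin{equation}\label{eq:best}
\text{$\rho^m(\cdot|A)$ is best for the principal among lotteries over $A$ paying the agent $W(A)$.}
\end{equation}
For $|A|\geqslant2$ this is the definition of $\rho^m$. For $A=\{a\}$, either $u(a)>0$ and there is only one such lottery, or $u(a)=0$ and $\alpha^m(a)=1$.

\begin{claim}\label{cl:regret}
$\rgrt(\rho^m,A)\leqslant R^m$ for every type $A$.
\end{claim}
\begin{proof}
Let $b$ be a principal's favorite in $A$, and let $a\in A$ satisfy $w(a)=W(A)$. By \eqref{eq:R} and \eqref{eq:equiv}, some $p\in[0,1]$ satisfies $(1-p)v(b)\leqslant R^m$ and $pu(b)\leqslant w(b)$. So choosing $b$ with probability $p$, and nothing otherwise, has regret at most $R^m$ and pays the agent at most $W(A)$.

Choosing $a$ with probability $q(a)$, and $b$ otherwise, has regret $q(a)(v(b)-v(a))\leqslant q(a)(1-v(a))\leqslant R^m$. It pays the agent at least $w(a)=W(A)$, because $u(b)\geqslant\uu$.

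Some mixture of these two lotteries pays the agent exactly $W(A)$ and has regret at most $R^m$. Now apply \eqref{eq:best}.
\end{proof}

\begin{claim}\label{cl:compare}
Let $\rho$ be IC with $\wcr(\rho)\leqslant R^m$. If $U(\rho,A)>W(A)$, then $V(\rho,A)<V(\rho^m,A)$.
\end{claim}
\begin{proof}
By Lemma~\ref{le:key}, every principal's favorite $b$ in $A$ has $u(b)\leqslant W(A)<U(\rho,A)$. So $\rho(\cdot|A)$ puts positive probability on a project that is not a favorite, and therefore $V(\rho,A)<v(b)$. Mix $\rho(\cdot|A)$ with the sure choice of a favorite $b$ so that the agent gets exactly $W(A)$. The weight on $b$ is positive, so the principal gets more than $V(\rho,A)$. Now apply \eqref{eq:best}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Let $\rho$ be IC and let $r=\wcr(\rho)$. Fix $a=(u,v)\in D$ and let $p=\rho(a|\{a\})$. The regret at $\{a\}$ is $(1-p)v\leqslant r$. Lemma~\ref{le:key} with $A=\{a\}$ gives $pu\leqslant w_r(a)$, so $\gamma(u,p)(1-v)\leqslant r$ by \eqref{eq:equiv}. Since $a$ was arbitrary, $R^m\leqslant r$.

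\medskip
(ii) The mechanism $\rho^m$ is IC because $W$ is monotone in $A$. Its $\wcr$ is $R^m$ by Claim~\ref{cl:regret} and part (i).

Let $\vv>0$, and let $\rho$ be IC with $V(\rho,A)\geqslant V(\rho^m,A)$ for all $A$. Then $\wcr(\rho)\leqslant R^m$, so Claim~\ref{cl:compare} gives $U(\rho,A)\leqslant W(A)$. At each singleton, $v(a)>0$ forces $\rho(a|\{a\})\geqslant\alpha^m(a)$, so IC gives $U(\rho,A)\geqslant W(A)$. Thus $U(\rho,A)=W(A)$, and $V(\rho,A)\leqslant V(\rho^m,A)$ by \eqref{eq:best}. Hence $\rho$ does not dominate $\rho^m$.

\medskip
(iii) Let $\rho$ be IC with $\wcr(\rho)=R^m$, and suppose that $U(\rho,A)>W(A)$ for some $A$. Replace $\rho(\cdot|A)$ by $\rho^m(\cdot|A)$ at every such $A$. The agent's payoff becomes $\min\{U(\rho,A),W(A)\}$, which is monotone in $A$, so the new mechanism is IC. By Claim~\ref{cl:compare}, it dominates $\rho$. Hence $\rho$ is not admissible.
\end{proof}

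\end{document}
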